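\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}

\title{A single critical value for the contact process with weak avoidance on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the contact process with avoidance, infected vertices recover at rate $1$ and transmit along active outgoing edges at rate $\lam$. An edge from an infected vertex to a healthy one is deactivated at rate $\al$, and stays inactive until its tail recovers. The graphical coupling of this process is not monotone, so its phase transition has been described by lower and upper critical values. Chatterjee, Sivakoff and Wascher asked whether these coincide. We prove that on $\Z$ they do for all sufficiently small $\al>0$: a single value of $\lam$ separates extinction from strong survival. The main step is to show that, near the critical point, the law of the infected set is stochastically increasing in $\lam$ and in the initial infected set. For every $\al>0$ we also bound the upper critical value by $\min\{\lam_c+M\al,\,3000+150\al\}$, where $\lam_c$ is the critical value of the classical contact process and $M$ is a constant.
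\end{abstract}

\section{Introduction}

The classical contact process models a recurring infection. Infected vertices recover at rate $1$ and infect each neighbor at rate $\lam$. The \emph{contact process with avoidance} (CPA), introduced by Chatterjee, Sivakoff and Wascher \cite{CSW}, also lets a healthy vertex cut itself off from an infected neighbor at rate $\al$, until that neighbor recovers.

The classical process has a single critical value because extra infections can only help it. For the CPA an extra infection may cause an edge to be deactivated earlier, and so prevent a later transmission. It is therefore not clear that survival at one value of $\lam$ implies survival at a larger one. Extinction for small $\lam$ and survival for large $\lam$ were proved in \cite{CSW}, and the nature of the transition between the two was left open.

We settle this question on $\Z$ when $\al$ is small. Although an extra infection can hurt in a given realization, we show that near the critical point it always helps in distribution.

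\subsection{Main results}

The vertex set is $\Z$ or the cycle $\Z_n$, and each pair of neighbors is joined by two directed edges. A configuration $\xi$ specifies a finite set $x$ of infected vertices and, for each of them, which of its two outgoing edges are inactive. All other edges are active. We regard the outgoing edges of a vertex as part of its state. An infected vertex is \emph{fresh} if both are active and \emph{spent} if both are inactive. An edge is \emph{live} if it is active, its tail is infected and its head is healthy. The CPA $(\xi_t)$, with infected set $x_t$, evolves as follows.
\begin{enumerate}
\item Each infected vertex becomes healthy at rate $1$, and its outgoing edges then become active.
\item Each live edge makes its head fresh at rate $\lam$.
\item Each live edge becomes inactive at rate $\al$.
\end{enumerate}

The process \emph{survives} if $x_t\neq\emptyset$ for all $t$, and \emph{survives strongly} if $0\in x_t$ for an unbounded set of times. Let $\mathcal X$ be the set of configurations on $\Z$ with an infected vertex that is not spent. As in \cite{CSW}, put
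\begin{align*}
\lam^-_\al&=\inf\{\lam:\P^\xi(\text{survival})>0\text{ for some }\xi\in\mathcal X\},\\
\lam^+_{\al,w}&=\sup\{\lam:\P^\xi(\text{survival})=0\text{ for all }\xi\in\mathcal X\},\\
\lam^+_\al&=\sup\{\lam:\P^\xi(\text{strong survival})=0\text{ for all }\xi\in\mathcal X\}.
\end{align*}
Then $\lam_\al^-\le\lam^+_{\al,w}\le\lam_\al^+$, and \cite{CSW} ask whether equality holds. Let $\lam_c$ be the critical value of the classical contact process on $\Z$.

\begin{theorem}\label{thm:unique}
There is an $\al_0>0$ such that for all $0\le\al\le\al_0$,
\[
\lam^-_\al=\lam^+_{\al,w}=\lam^+_\al=:\lam_\al .
\]
From every $\xi\in\mathcal X$, the CPA on $\Z$ dies out almost surely if $\lam<\lam_\al$, and survives strongly with positive probability if $\lam>\lam_\al$. The map $\al\mapsto\lam_\al$ is nondecreasing and Lipschitz on $[0,\al_0]$, and $\lam_0=\lam_c$.
\end{theorem}

Theorem~\ref{thm:unique} rules out both a return to extinction as $\lam$ grows and an intermediate phase of weak survival. It rests on the following comparison.

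\begin{theorem}\label{thm:mono}
There are constants $\eps_0>0$, $M\ge1$ and $n_0$ with the following property. Consider the CPA on $\Z$, or on $\Z_n$ with $n\ge n_0$. Suppose $|\lam-\lam_c|\le\eps_0$ and $0\le\al\le\eps_0/M$, and fix $t\ge0$ and an initial configuration.
\begin{enumerate}
\item[(a)] Making any vertex of the initial configuration fresh increases the law of $x_t$ in the stochastic order. Deactivating an edge decreases it.
\item[(b)] If $\al'\ge0$ and $\lam'\ge\lam+M(\al'-\al)^+$, then the law of $x_t$ with parameters $(\lam',\al')$ stochastically dominates its law with parameters $(\lam,\al)$.
\end{enumerate}
\end{theorem}

The orderings are meant in the weak sense, and they concern one time $t$. In (b) the pair $(\lam',\al')$ need not be close to $(\lam_c,0)$. This gives the first of two bounds that hold for every avoidance rate.

\begin{theorem}\label{thm:upper}
For every $\al\ge0$, we have $\lam_c\le\lam^-_\al\le\lam^+_\al\le\min\{\lam_c+M\al,\ 3000+150\al\}$.
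\end{theorem}

The bounds in \cite{CSW} are $1+\al\le\lam^-_\al\le\lam_\al^+\le142557+47519\al$. Theorem~\ref{thm:upper} improves the upper one for every $\al$, and the constant term $\lam_c$ in its first bound is optimal.

We do not obtain numerical values for $\al_0$ and $M$, and we do not decide what happens at $\lam=\lam_\al$. The equality of the critical values remains open for $\al>\al_0$, and on $\Z^d$ with $d\ge2$.

\subsection{Graphical construction}

We build the process from independent Poisson processes of \emph{marks}.
\begin{enumerate}
\item Each vertex carries \emph{dots} at rate $1$. A dot makes the vertex healthy.
\item Each directed edge carries \emph{arrows} at rate $\lam$. An arrow on a live edge infects its head.
\item Each directed edge carries \emph{crosses} at rate $\al$. A cross on a live edge deactivates it.
\end{enumerate}
Marks on edges that are not live have no effect. A mark \emph{touches} a set $A$ if it is a dot in $A$ or lies on an edge with an endpoint in $A$. An \emph{open path} moves forward in time, avoids dots, and may follow arrows. Every infection travels along an open path. Thus $x_t$ is contained in the classical process built from the same dots and arrows, and $\lam_\al^-\ge\lam_c$.

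We will often delete marks. Let $\Pi$ be a Poisson process with finite expected number of points $\nu$, and let $\psi\ge0$ be a function of $\Pi$ and of further independent randomness. The Mecke formula \cite{LP} gives
\begin{equation}\label{mecke}
\E\sum_{S\subset\Pi,\ |S|=m}\psi(\Pi\setminus S)=\frac{\nu^m}{m!}\,\E\psi(\Pi).
\end{equation}

\subsection{Background and related results}

We use the following published results.
\begin{enumerate}
\item[(F1)] We have $1\le\lam_c\le1.942$. The upper bound is due to Liggett \cite{L95a}.
\item[(F2)] The classical process with $\lam=\lam_c$ dies out from every finite set \cite{BG}.
\item[(F3)] For $\lam>\lam_c$, the classical process started from $\{0\}$ has $\liminf_t\P(0\in x_t)>0$ \cite{L99}.
\item[(F4)] Oriented site percolation on $\{(k,n):n\ge0,\ k+n\text{ even}\}$ with density greater than $3/4$ is supercritical \cite{L95b}. With positive probability, $(0,0)$ is then connected to $(0,n)$ for infinitely many $n$ \cite{D84}.
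\end{enumerate}

The closest earlier work is \cite{CSW}, whose simulations suggest that the CPA is ordered in $\lam$, with a critical value of slope about $2$ in $\al$. Heeszel and Wascher \cite{HW} prove a phase transition on $\Z^d$ and show that the critical values are of order $1/d$. For $d=1$ they quote the upper bound of \cite{CSW}, and they leave the interval between the critical values undecided.

Other epidemic models share this difficulty. Foxall \cite{Foxall} works with two critical values for the SEIS process. Mountford, Santos, Terra and Vares \cite{MSTV} prove limit theorems for the SIRS process on $\Z$ without using attractiveness. Tzioufas \cite{Tz} proves monotonicity properties of a one-sided three-state contact process. When edges evolve independently of the infection, as in \cite{LR}, the graphical coupling is monotone in the infected set.

Several of our tools have well-known ancestors. Second-class particles are standard. We borrow the idea of censoring updates from Peres and Winkler \cite{PW}, who use it in systems already known to be monotone. Comparing two influences by a local modification goes back to Aizenman and Grimmett \cite{AG}. The block argument of Section~\ref{sec:explicit} follows the plan of \cite{CSW}, and uses recoveries to reset edges as in \cite{HW}.

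Section~\ref{sec:critical} collects estimates for the classical process. Sections~\ref{sec:mono} and~\ref{sec:unique} prove Theorems~\ref{thm:mono} and~\ref{thm:unique}, and Section~\ref{sec:explicit} completes the proof of Theorem~\ref{thm:upper}.

\section{Estimates for the Critical Contact Process}\label{sec:critical}

In this section $\lam=\lam_c$ and $\al=0$. At criticality it is cheap to keep an infection alive in a strip, and also cheap to stop one from crossing a strip. Fix $\delta=1/200$ for the rest of the paper.

\begin{lemma}\label{lem:cheap}
There are an integer $u\ge1$ and $c_0\in(0,1)$ such that, for every $r\ge0$, each of the following events has probability at least $c_0e^{-\delta r}$.
\begin{enumerate}
\item[(a)] The process started from $\{0\}$ stays in $(-u,0]$ up to time $r$, and $x_r=\{0\}$.
\item[(b)] No open path in $[0,u]\times[0,r]$ leads from column $0$ to column $u$.
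\end{enumerate}
\end{lemma}

\begin{proof}
Both events increase with $u$, so we may treat them separately.

(a) We have $\E|x_r|\ge1$ for all $r$. Otherwise, by continuity, $\E|x_r|<1$ for some $r$ and some $\lam>\lam_c$, and that process would die out because $\E|x_r|$ is submultiplicative in $r$. The ends of $x_r$ advance no faster than Poisson processes of rate $2$, so $\E|x_r|^2\le C(1+r)^2$. By the Cauchy--Schwarz inequality and (F2),
\[
c(1+r)^{-2}\le\P(x_r\ne\emptyset)=\int_r^\infty\P(|x_s|=1)\,ds .
\]
Hence $\P(|x_r|=1)\ge r^{-4}$ for arbitrarily large $r$. The probability of leaving $[-r^2,r^2]$ by time $r$ is $o(r^{-4})$, so for large such $r$ some $z$ has $\P(x_r=\{z\})\ge r^{-6}/5$. Reflection and the Markov property give $\P(x_{2r}=\{0\})\ge r^{-12}/25$.

We can therefore fix $T_0$ and $v$ so that, with probability at least $e^{-\delta T_0}$, the process stays in $(-v,v)$ up to time $T_0$ and $x_{T_0}=\{0\}$. Take $u\ge2v$. For $r\ge2$, move the single infection to $-v$ in the first unit of time and back to $0$ in the last. In between, repeat the excursion of length $T_0$ as often as possible, and hold the infection still for the remaining time. For $r<2$, hold it still throughout. Everything except the excursions has probability bounded below.

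(b) By (F2), the set of points reached by open paths from $\{0\}\times[i,i+1]$ is bounded. For large $u$ it misses column $u$ with probability at least $e^{-\delta}$. These events are decreasing in the arrows and increasing in the dots. By the Harris--FKG inequality \cite{LP}, they hold for all integers $0\le i\le r$ with probability at least $e^{-\delta(r+1)}$.
\end{proof}

Given $m\ge2$, call the time interval $[i,i+1]$ \emph{exposed} if an open path in $[-m,m]\times[0,\infty)$ leads from column $m$ or $-m$ to $\{0,1\}\times[i,i+1]$.

\begin{lemma}\label{lem:exposed}
For every $\theta>0$ there are $m$ and $C,\gamma>0$ such that, for all integers $R\ge1$, the probability that more than $\theta R$ of the intervals $[i,i+1]$, $0\le i<R$, are exposed is at most $Ce^{-\gamma R}$.
\end{lemma}

\begin{proof}
Extend the marks to negative times. Let $Y_i$ be the event that some open path ending in $\{0,1\}\times[i,i+1]$ is not contained in $(-m,m)\times(i-m,i+1]$. It occurs whenever $[i,i+1]$ is exposed. By time reversal and (F2), $\P(Y_i)<\theta/2$ for large $m$. The event $Y_i$ depends only on marks in the time interval $[i-m,i+1]$. Now apply Hoeffding's inequality to each residue class of $i$ modulo $m+2$.
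\end{proof}

\section{Monotonicity}\label{sec:mono}

Our aim is to show that the harm done by an inactive edge is at most a constant times the benefit of infecting its head. The difficulty is that an inactive edge lasts until its tail recovers, which takes longer than $r$ with probability $e^{-r}$. We show that an extra infection can be stored for time $r$ in a large box, unseen from outside, with a probability that decays more slowly than this. Storing it costs almost nothing by Lemma~\ref{lem:cheap}. Sealing one end of the box costs about $e^{-\lam r/2}$, and $\lam_c/2<1$ by (F1).

We work on $\Z_n$. Let $g$ be a strictly increasing function of the infected set, and put $f_t(\xi)=\E^\xi g(x_t)$. Write $\xi^{+A}$ and $\xi^{-A}$ for $\xi$ with all vertices of $A$ made fresh or healthy, respectively, and let
\[
\Delta_Af(\xi)=f(\xi^{+A})-f(\xi^{-A}),\qquad \Delta_j=\Delta_{\{j\}} .
\]
Note that $\Delta_Af$ depends only on the states of the vertices outside $A$. For an active edge $e$ with infected tail, let $\nabla_ef(\xi)$ be $f(\xi)$ minus the value of $f$ after $e$ is deactivated. A live edge $e=(i,j)$ contributes
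\[
G_ef=\lam\Delta_jf-\al\nabla_ef
\]
to the generator $L$.

Suppose $\xi$ is healthy on an interval $A$. An \emph{$A$-impairment} $\xi^*$ of $\xi$ is obtained by making some vertices of $A$ spent and deactivating some edges that enter $A$ from infected vertices outside it. We allow $\xi^*=\xi$. Let $H(t)$ be the statement that
\begin{equation}\label{H}
f_r(\xi)-f_r(\xi^*)\le M\Delta_jf_r(\xi)
\end{equation}
for all $r\le t$, all $j$, all $\xi$ healthy at $j$, and all $\{j\}$-impairments $\xi^*$ of $\xi$.

\begin{prop}\label{prop:main}
There are $M\ge1$, $\eps>0$ and $n_0$ such that, if $n\ge n_0$, $|\lam-\lam_c|\le\eps$ and $0\le\al M\le\eps$, then $H(t)$ implies that \eqref{H} holds at $r=t$ with $M/2$ in place of $M$.
\end{prop}

Until this is proved, we assume $H(t)$, $M\ge1$, $|\lam-\lam_c|\le\eps$ and $\al M\le\eps$, with $\eps\le1/20$. Thus $\lam\le2$, $\al\le1$ and $\lam-\al M\ge0.9$. Since $H(t)$ implies $H(t')$ for $t'\le t$, every lemma below also applies at earlier times.

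Let $B=[-w,w]$, where $w$ is an absolute constant to be chosen in Lemma~\ref{lem:store}, and let $n\ge2w+4$. Constants denoted by $C$ may depend on $w$, but not on $M$, $\eps$, $n$, $g$, $t$ or the configuration. All statements remain true after rotating or reflecting the cycle.

\subsection{Censoring and second-class infections}

For an interval $A$, the \emph{$A$-censored process} ignores all arrows and crosses on edges with head in $A$. Let $\eta_r$ be this process started from $\xi^{-A}$, and put $Q^A_r\varphi(\xi)=\E\varphi(\eta_r)$. The process $\eta$ stays healthy on $A$ and is independent of the marks touching $A$.

\begin{lemma}\label{lem:censor}
(a) For $r\le t$, making a vertex fresh does not decrease $f_r$, and deactivating an edge does not increase it.

(b) Let $\xi$ be healthy on $A$, and let $\xi^*$ be an $A$-impairment of $\xi$. Build the $A$-censored processes $\eta$ and $\eta^*$ from $\xi$ and $\xi^*$ with the same marks. Then $\eta^*_r$ is an $A$-impairment of $\eta_r$ for all $r$, and for every stopping time $\rho\le t$,
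\begin{equation}\label{censor}
f_t(\xi)-f_t(\xi^*)\le4\,\E\int_0^\rho\Delta_Af_{t-r}(\eta_r)\,dr+\E\big[f_{t-\rho}(\eta_\rho)-f_{t-\rho}(\eta^*_\rho)\big].
\end{equation}
On the event $\{\rho=t\}$, the difference in brackets is at most $0$.
\end{lemma}

\begin{proof}
Taking $\xi^*=\xi$ in \eqref{H} gives $\Delta_jf_r\ge0$. For a live edge $e=(i,j)$, \eqref{H} also gives $\nabla_ef_r\le M\Delta_jf_r$, so $G_ef_r\ge0$. If a process $\zeta$ ignores the marks on a set $\mathcal C$ of edges, Dynkin's formula gives
\begin{equation}\label{dynkin}
f_t(\zeta_0)=\E f_{t-\rho}(\zeta_\rho)+\E\int_0^\rho\sum_{e\in\mathcal C\text{ live}}G_ef_{t-r}(\zeta_r)\,dr .
\end{equation}
Take $\mathcal C=\{e\}$, and let $\rho$ be the minimum of $t$ and the time of the first dot at the tail of $e$. Apply \eqref{dynkin} to a configuration with $e$ active and to the same one with $e$ inactive. The first terms on the right agree, and the integral vanishes in the second case. Hence $\nabla_ef_t\ge0$, and likewise at earlier times. This proves (a).

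For (b), spent vertices transmit nothing and marks on edges into $A$ are ignored, so the two processes differ only as stated. At most two edges with head in $A$ are live in $\eta_r$. By (a), each of them has $G_ef\le2\Delta_jf\le2\Delta_Af$. Subtract \eqref{dynkin} for $\eta^*$, whose integral is nonnegative, from \eqref{dynkin} for $\eta$. The last assertion holds because an impairment does not shrink the infected set.
\end{proof}

For lower bounds we use a \emph{two-type process} $(\zeta_r,A_r)$, in which $\zeta_r$ is healthy on the set $A_r$ of \emph{second-class} vertices. Declare each arrow \emph{weak} with probability $\al M/\lam$, independently. The marks act as follows.
\begin{enumerate}
\item A dot makes its vertex healthy in $\zeta$ and removes it from $A$.
\item An arrow on an edge that is live in $\zeta$ makes the head fresh in $\zeta$ and removes it from $A$.
\item An arrow that is not weak, from $A$ to a vertex that is healthy in $\zeta$, adds that vertex to $A$.
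\item A cross on an edge that is live in $\zeta$ deactivates it, unless its head is in $A$.
\end{enumerate}

\begin{lemma}\label{lem:twotype}
For $r\le t$, we have $\Delta_{A_0}f_t(\zeta_0)\ge\E\,\Delta_{A_r}f_{t-r}(\zeta_r)$, and the variable on the right is nonnegative.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the generator of the two-type process. For $f=f_s$ with $s\le t$, put $\Phi(\zeta,A)=f(\zeta^{+A})-f(\zeta)$, which is nonnegative by Lemma~\ref{lem:censor}(a). Comparing transitions gives
\[
Lf(\zeta^{+A})-Lf(\zeta)-\mathcal L\Phi(\zeta,A)
=\al\!\!\sum_{\substack{e=(i,j)\text{ live in }\zeta^{+A}\\ i\in A}}\!\!(M\Delta_jf-\nabla_ef)(\zeta^{+A})
+\al\!\!\sum_{\substack{e=(i,j)\text{ live in }\zeta\\ j\in A}}\!\!\nabla_ef(\zeta).
\]
Both sums are nonnegative. Since $\partial_sf_s=Lf_s$, the expectation in the lemma is nonincreasing in $r$.
\end{proof}

Define the smallest benefit of one infection in $B$ by
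\[
Vf(\xi)=\min\{\Delta_jf(\zeta):\ j\in B,\ \zeta=\xi\text{ outside }B\}.
\]

\begin{lemma}\label{lem:crude}
For every interval $A$, every $r\le t$ and every $0<h\le\min(1,t)$,
\begin{align}
Q^A_r\Delta_Af_{t-r}&\le e^{13|A|r}\Delta_Af_t,\label{static}\\
Q^B_h\Delta_Bf_{t-h}&\le Ch^{-4w}\,Vf_t.\label{refill}
\end{align}
\end{lemma}

\begin{proof}
Marks touching $A$ occur at total rate at most $13|A|$. If there are none up to time $r$, then the two-type process started from $(\xi^{-A},A)$ is at $(\eta_r,A)$. This event is independent of $\eta$, so Lemma~\ref{lem:twotype} gives \eqref{static}.

For \eqref{refill}, start from $(\zeta,\{j\})$, where $j\in B$, and $\zeta$ is healthy at $j$ and equals $\xi$ outside $B$. Require the marks touching $B$ in $[0,h]$ to be exactly the following. Before time $h/2$, there is one dot at each vertex of $B\setminus\{j\}$. After time $h/2$, there is one arrow, not weak, on each edge inside $B$ that points away from $j$, and these arrows come in order of distance from $j$. This event has probability at least $h^{4w}/C$ and is independent of the $B$-censored process $\eta$. On it, the two-type process is at $(\eta_h,B)$ at time $h$.
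\end{proof}

\subsection{Quiet windows}

We can rearrange the inside of $B$ only when the outside does not depend on it. Call a time interval \emph{quiet} for a process if neither $w+1$ nor $-w-1$ changes state during it. Part (b) of the next lemma finds quiet intervals even after conditioning on an arbitrary final configuration.

\begin{lemma}\label{lem:quiet}
Let $A\subset B$ be an interval, and let $\eta$ be the $A$-censored process started from $\xi^{-A}$.

(a) If $0<h\le1$ and $r+h\le t$, then
\[
\E\big[\Delta_Bf_{t-r-h}(\eta_{r+h});\ (r,r+h]\text{ is quiet}\big]\le Ch^{-4w}\,Q^A_rVf_{t-r}(\xi).
\]

(b) Divide $(r,r+1]$ into $N$ windows of equal length. For every function $\varphi\ge0$,
\[
\E[\varphi(\eta_{r+1});\ \text{no window is quiet}]\le\beta(N)\,\E\varphi(\eta_{r+1}),\qquad \beta(N)=2\sum_{m\ge N/8-5}\frac{13^m}{m!}.
\]
\end{lemma}

\begin{proof}
(a) During a quiet interval, the states outside $B$ evolve exactly as in the $B$-censored process with the same marks. By the Markov property the left side is at most $\E\,Q_h^B\Delta_Bf_{t-r-h}(\eta_r)$. Now apply \eqref{refill}.

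(b) If no window is quiet, then some $k\in\{w+1,-w-1\}$ changes state at least $N/2$ times. Suppose $k$ recovers at times $r_1<\dots<r_\ell$ in $(r,r+1]$. It then changes state at most $4\ell+3$ times, so $\ell\ge N/8-1$. Delete the following marks touching $k$ in $(r,r+1]$:
\begin{enumerate}
\item all marks that had no effect;
\item all crosses on edges out of $k$ before time $r_\ell$;
\item on each edge into $k$, all crosses except the last one that had an effect;
\item each dot $r_i$ with $1<i<\ell$, unless the healthy period that it begins contains one of the two crosses kept in item 3.
\end{enumerate}
This removes at least $\ell-4$ marks. Induction over the remaining marks shows the following. The vertex $k$ is infected at the same times as before, and also during the healthy periods whose dots were deleted. Every other vertex is infected at the same times as before. An edge at $k$ is inactive only at times when it was inactive before, and every retained cross still takes effect.

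The dots $r_1$ and $r_\ell$ are retained, as is the last deactivation of each edge into $k$. Hence the configuration at time $r+1$ is unchanged. The expected number of marks touching $k$ in $(r,r+1]$ is at most $13$, so the claim follows from \eqref{mecke}, summed over $m\ge N/8-5$ and over the two choices of $k$.
\end{proof}

\subsection{Storing an infection in a box}

We now improve the exponent in \eqref{static}. What matters below is that the two new exponents are less than $2$ and $1$.

\begin{lemma}\label{lem:store}
There are $w$ and $C$ with the following property. For every $r_0$, if $\eps$ is small enough depending only on $r_0$, then for all $r\le\min(r_0,t)$ and all $\xi$ healthy on $B$,
\begin{align}
Q^B_rVf_{t-r}(\xi)&\le Ce^{1.96r}\,\Delta_Bf_t(\xi),\label{full}\\
Q^{[-w,0]}_rVf_{t-r}(\xi)&\le Ce^{0.991r}\,\Delta_Bf_t(\xi).\label{half}
\end{align}
\end{lemma}

\begin{proof}
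Let $u$ and $c_0$ be as in Lemma~\ref{lem:cheap}, and let $w\ge2u+1$. We will estimate probabilities of events involving marks that touch $B$ up to time $r$. We compute them at $\lam=\lam_c$ and $\al=0$, where there are no crosses or weak arrows. The true law of these marks is within $C\eps r_0$ of that one in total variation. For fixed $w$ and $r_0$, our bounds are bounded away from zero. They therefore remain true, up to a factor $2$, once $\eps$ is small.

We use two events. The \emph{token event} is that the classical process started from $\{-1\}$ stays in $(-u-1,-1]$ up to time $r$ and then equals $\{-1\}$. It has probability at least $c_0e^{-\delta r}$.

Next, put $o=-w-1$, and suppose we are given the set $I\subset[0,r]$ of times at which $o$ is to be infected. The \emph{left shield} is the event that both of the following hold.
\begin{enumerate}
\item No open path in $[-w,-w+u]\times[0,r]$ leads from column $-w$ to column $-w+u$.
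\item If $I$ has length at most $r/2$, there is no arrow on $(o,-w)$ during $I$. Otherwise, there is no arrow on $(-w,o)$ during $[0,r]\setminus I$.
\end{enumerate}
It has probability at least $c_0e^{-(\lam_c/2+\delta)r}$. If this strip starts healthy and receives no infection from the right, the shield ensures that $-w$ never infects $o$, and that no infection reaches $-w+u$. Define the right shield symmetrically.

\medskip\noindent\emph{Proof of \eqref{full}.} Condition on the marks not touching $B$. They determine the $B$-censored process $\eta$, and we take the sets $I$ from it. Start the two-type process from $(\xi,\{-1\})$. Require the token event, both shields, and no crosses or weak arrows touching $B$. The token event and the shields use disjoint marks, so the conditional probability is at least $\frac12c_0^3e^{-(\lam_c+3\delta)r}$. On this event $\zeta_r=\eta_r$ outside $B$, and $A_r=\{-1\}$. Lemma~\ref{lem:twotype} gives
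\[
\Delta_Bf_t(\xi)\ge\Delta_{-1}f_t(\xi)\ge\tfrac12c_0^3e^{-(\lam_c+3\delta)r}\,Q^B_rVf_{t-r}(\xi).
\]
By (F1), $\lam_c+3\delta<1.96$.

\medskip\noindent\emph{Proof of \eqref{half}.} Now let $\eta$ be the $[-w,0]$-censored process, and put $\varphi=Vf_{t-r}$. This function is nonnegative and depends only on the states outside $B$. We cannot afford a second shield. Instead we cut the right half of $B$ at a vertex that is rarely infected, and imitate what that vertex sends outward.

Let $R=\lfloor r\rfloor+1$. Fix $a\in[u,w-1]$, and let $J$ be the union of $|J|$ of the time intervals $[i,i+1]\cap[0,r]$, $0\le i<R$. For a finite set $\Sigma$ of times, define a \emph{driven process} on the vertices outside $[-w,a]$. It starts from $\xi$ and uses only the marks that do not touch $[-w,a]$. In addition, $a+1$ is made fresh at each time in $\Sigma$ at which it is healthy.

Let $Y(\Sigma)$ be the value of $\varphi$ for the driven process at time $r$ if $a+1$ is healthy throughout $[0,r]\setminus J$, and let it be $0$ otherwise. Let $\Pi$ be the set of times in $J$ of arrows on $(a,a+1)$, and put $Z(a,J)=\E Y(\Pi)$. We claim that, with $c_1=c_0^3e^{-3}/2$,
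\begin{equation}\label{Zbound}
Z(a,J)\le c_1^{-|J|-1}e^{(\lam_c/2+3\delta)r}\,\Delta_Bf_t(\xi).
\end{equation}

To see this, start the two-type process from $(\xi^{+\{a\}},\{-1\})$. By Lemma~\ref{lem:censor}(a), $\Delta_{-1}f_t(\xi^{+\{a\}})\le\Delta_Bf_t(\xi)$. Condition on the marks that define $Y(\Pi)$, and require the following of the remaining marks.
\begin{enumerate}
\item There are no crosses or weak arrows among them.
\item The token event and the left shield occur, with $I$ taken from the process driven by $\Pi$.
\item During $J$, there is no dot at $a$ and no arrow on $(a,a-1)$.
\item On each component of $[0,r]\setminus J$, the classical process started from $\{a\}$ at the beginning of the component stays in $(a-u,a]$ and equals $\{a\}$ at its end.
\end{enumerate}
There are at most $|J|+1$ components, and items 2--4 use disjoint marks. By Lemma~\ref{lem:cheap}, the conditional probability is at least $c_1^{|J|+1}e^{-(\lam_c/2+3\delta)r}$.

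Suppose these events occur and $Y(\Pi)>0$. Then $a$ is fresh throughout $J$. Outside $J$ it does not infect $a+1$, and it receives nothing from $a+1$, which is healthy. Hence $\zeta$ agrees with the driven process outside $B$, and $A_r=\{-1\}$. It follows that $\Delta_{A_r}f_{t-r}(\zeta_r)\ge Y(\Pi)$, and Lemma~\ref{lem:twotype} gives \eqref{Zbound}.

We next compare $\eta$ with the driven processes. If $a$ and $a+1$ are healthy in $\eta$ outside $J$, then the times at which $a$ infects $a+1$ form a subset $\Sigma$ of $\Pi$, and $\varphi(\eta_r)=Y(\Sigma)$. Summing \eqref{mecke} over $m$ gives
\begin{equation}\label{drive}
\E\big[\varphi(\eta_r);\ a,a+1\text{ are healthy during }[0,r]\setminus J\big]\le\E\sum_{\Sigma\subset\Pi}Y(\Sigma)\le e^{2|J|}Z(a,J).
\end{equation}

Now we choose the constants. Take $\theta>0$ so small that $\sum_{i\le\theta R}\binom Ri(e^2/c_1)^i\le e^{\delta R}$ for all $R$. Let $m$ and $\gamma$ be given by Lemma~\ref{lem:exposed}, and choose an integer $k$ with $k\gamma\ge3+\log(1/c_1)$. Finally, take $w$ so large that $[u,w-1]$ contains $k$ disjoint intervals $[a-m,a+m]$.

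Call the center $a$ of one of these intervals \emph{bad} if more than $\theta R$ of the $R$ time intervals are exposed in the strip around $a$. Since $\eta$ starts healthy on $B$, the vertices $a$ and $a+1$ are healthy outside the exposed intervals. Let $\mathcal B$ be the event that all $k$ centers are bad. Summing \eqref{drive} over the centers and over all $J$ with $|J|\le\theta R$, and using \eqref{Zbound}, we get
\[
\E[\varphi(\eta_r);\mathcal B^c]\le Ce^{(\lam_c/2+4\delta)r}\Delta_Bf_t(\xi).
\]
The strips are disjoint, so $\P(\mathcal B)\le Ce^{-k\gamma R}$. Moreover, $\mathcal B$ is independent of the marks that define $Y$ and $\Pi$ for $a=w-1$ and $J=[0,r]$. The argument for \eqref{drive} therefore gives
\[
\E[\varphi(\eta_r);\mathcal B]\le\P(\mathcal B)\,e^{2R}Z(w-1,[0,r])\le Ce^{-k\gamma R}e^{3R}c_1^{-R}\Delta_Bf_t(\xi)\le C\Delta_Bf_t(\xi).
\]
Since $\lam_c/2+4\delta\le0.991$ by (F1), this proves \eqref{half}.
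\end{proof}

\subsection{Proof of Theorem~\ref{thm:mono}}

Let $P(\Lambda)$ be the statement that
\[
f_r(\xi)-f_r(\xi\text{ with }j\text{ made spent})\le\Lambda\,\Delta_Bf_r(\xi)
\]
for all $r\le t$, all $j\in B$ and all $\xi$ healthy on $B$. By $H(t)$ and Lemma~\ref{lem:censor}(a), $P(M)$ holds. The next lemma passes from one spent vertex to arbitrary changes inside $B$. It is essential that its bound is linear in $\Lambda$.

\begin{lemma}\label{lem:osc}
There is an absolute constant $K$ such that the following holds if $\eps$ is small enough. If $P(\Lambda)$ holds with $\Lambda\ge0$, then for all $r\le t$ and all $\zeta,\zeta'$ that agree outside $B$,
\[
f_r(\zeta')-f_r(\zeta)\le K(1+\Lambda)\,\Delta_Bf_r(\zeta).
\]
\end{lemma}

\begin{proof}
By \eqref{refill} with $h=1$ and \eqref{full}, we have $Q^B_T\Delta_Bf_{t-T}\le Ce^{1.96T}\Delta_Bf_t$ for $1\le T\le\min(r_0,t)$. Fix $T\ge1$ so large that $Ce^{1.96T}\le e^{1.98T}$, and take $r_0\ge T$. Iterating, and using \eqref{static} for the last stretch of time, we obtain
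\begin{equation}\label{allr}
Q^B_r\Delta_Bf_{t-r}\le Ce^{1.98r}\Delta_Bf_t\qquad\text{for all }r\le t.
\end{equation}

It suffices to prove the lemma at time $t$. By Lemma~\ref{lem:censor}(a), we may assume that $\zeta'=\zeta^{+B}$ and that every infected vertex of $\zeta$ in $B$ is spent. It remains to bound $f_t(\zeta^{-B})-f_t(\zeta)$.

Use \eqref{censor} with $A=B$ and $\rho=\sigma\wedge t$, where $\sigma$ is the first time at which $\eta^*$ has at most one spent vertex in $B$. The time $\sigma$ is independent of $\eta$, and $\P(\sigma>r)\le|B|^2e^{-2r}$. By $P(\Lambda)$ and \eqref{allr},
\[
f_t(\zeta^{-B})-f_t(\zeta)\le C\Big(\int_0^\infty\P(\sigma>r)e^{1.98r}\,dr+\Lambda\,\E e^{1.98\sigma}\Big)\Delta_Bf_t(\zeta)\le C(1+\Lambda)\Delta_Bf_t(\zeta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gain}
For every $\kappa>0$ there is a constant $C_\kappa$, not depending on $M$, such that $P(C_\kappa+\kappa M)$ holds if $\eps$ is small enough depending only on $\kappa$.
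\end{lemma}

\begin{proof}
It suffices to prove the inequality at time $t$ and, by reflection, for $j\in A=[-w,0]$. Let $\xi$ be healthy on $B$, and let $\xi^*$ be $\xi$ with $j$ made spent. Fix a large integer $s$, and take $r_0\ge s+1$ in Lemma~\ref{lem:store}. We apply \eqref{censor} with $\rho\le s+1$. By \eqref{static} and $\Delta_Af_t(\xi)\le\Delta_Bf_t(\xi)$, the integral term is at most $C(s)\Delta_Bf_t(\xi)$, where $C(s)$ depends only on $s$. If $t\le s+1$, we take $\rho=t$ and are done.

Otherwise, divide $(s,s+1]$ into $s^2$ windows. Let $\rho$ be the end of the first window that is quiet for $\eta$, or $s+1$ if there is none. The dots at $j$ are independent of $\eta$, and $\eta^*_\rho=\eta_\rho$ once $j$ has had a dot. So, given $\eta$, the difference in brackets in \eqref{censor} vanishes except with probability at most $e^{-s}$.

If there is a quiet window, we bound this difference by $K(1+M)\Delta_Bf_{t-\rho}(\eta_\rho)$, using Lemma~\ref{lem:osc}. By Lemma~\ref{lem:quiet}(a) and \eqref{half}, the windows together contribute at most
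\[
e^{-s}K(1+M)\cdot s^2\cdot Cs^{8w}e^{0.991s}\,\Delta_Bf_t(\xi).
\]
If there is no quiet window, $H(t)$ bounds the difference by $M\Delta_Af_{t-s-1}(\eta_{s+1})$. By Lemma~\ref{lem:quiet}(b) and \eqref{static}, this case contributes at most
\[
M\beta(s^2)\,e^{13|B|(s+1)}\,\Delta_Bf_t(\xi).
\]
As $s\to\infty$, both contributions are $o(1)M\Delta_Bf_t(\xi)$, uniformly in $M\ge1$. Choose $s$ so that their sum is at most $\kappa M\Delta_Bf_t(\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By rotation we may take $j=0$. Let $\xi^*$ be a $\{0\}$-impairment of $\xi$, and apply \eqref{censor} with $A=\{0\}$ and $\rho\le1$. By \eqref{static}, the integral term is at most $4e^{13}\Delta_0f_t(\xi)$. If $t\le1$, we take $\rho=t$, and there is no other contribution.

Otherwise, fix $N$ with $\beta(N)e^{13}\le1/8$ and divide $(0,1]$ into $N$ windows. Let $\rho$ be the end of the first quiet window, or $1$ if there is none. By $H(t)$, Lemma~\ref{lem:quiet}(b) and \eqref{static}, the event that there is none contributes at most $(M/8)\Delta_0f_t(\xi)$.

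If there is a quiet window, we use Lemma~\ref{lem:osc} with $\Lambda=C_\kappa+\kappa M$, which applies because $\eta_\rho$ and $\eta^*_\rho$ agree outside $B$. By Lemma~\ref{lem:quiet}(a), the inequality $Vf\le\Delta_0f$ and \eqref{static}, each window contributes at most $K(1+\Lambda)\,CN^{4w}e^{13}\Delta_0f_t(\xi)$. In all cases, therefore,
\[
f_t(\xi)-f_t(\xi^*)\le\Big(C'(1+C_\kappa+\kappa M)+\frac M8\Big)\Delta_0f_t(\xi),
\]
where $C'\ge1$ is an absolute constant that does not depend on $\kappa$ or $M$. Take $\kappa=1/(8C')$, then $M=4C'(1+C_\kappa)$, and finally $\eps$ small enough for Lemmas~\ref{lem:osc} and~\ref{lem:gain}. The factor on the right is then $M/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $\eps_0$ be the $\eps$ of Proposition~\ref{prop:main}, and consider $\Z_n$ first. The statement $H(0)$ holds because $g$ is increasing. Suppose $H(t)$ holds. Since $g$ is strictly increasing, \eqref{static} with $r=t$ shows that $\Delta_jf_t>0$. By Proposition~\ref{prop:main}, all of the finitely many inequalities \eqref{H} are then strict at $r=t$, and so they persist a little beyond $t$. The set of $t$ for which $H(t)$ holds is also closed. Hence $H(t)$ holds for all $t$.

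Part (a) is now Lemma~\ref{lem:censor}(a). For (b), let $\E'$ refer to the parameters $(\lam',\al')$. Dynkin's formula gives
\[
\E'g(x_t)-f_t(\xi)=\E'\int_0^t\sum_{e=(i,j)\text{ live}}\big[(\lam'-\lam)\Delta_jf_{t-r}-(\al'-\al)\nabla_ef_{t-r}\big](\xi_r)\,dr .
\]
Every summand is nonnegative, because $0\le\nabla_ef\le M\Delta_jf$.

To allow any increasing $g$, add a positive multiple of $|x|$ and let it tend to zero. For a finite initial configuration and fixed $t$, the processes on $\Z_n$ and $\Z$ can be coupled to agree up to time $t$ with probability tending to $1$. This gives the theorem on $\Z$.
\end{proof}

\section{The Critical Value on $\Z$}\label{sec:unique}

Let $\xi^0$ be the configuration whose only infected vertex is a fresh one at the origin. From any $\xi\in\mathcal X$ the process reaches $\xi^0$ with positive probability, so it suffices to prove strong survival from $\xi^0$.

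\begin{proof}[Proof of the bound $\lam_\al^+\le\lam_c+M\al$]
Let $\lam>\lam_c+M\al$, and choose $\tilde\lam\in(\lam_c,\lam_c+\eps_0]$ with $\lam\ge\tilde\lam+M\al$. By Theorem~\ref{thm:mono}(b), at each time the CPA started from $\xi^0$ dominates the classical process with rate $\tilde\lam$. So $\liminf_t\P(0\in x_t)>0$ by (F3), and Fatou's lemma gives strong survival with positive probability.
\end{proof}

It remains to exclude an infection that survives only by drifting away.

\begin{lemma}\label{lem:strong}
Let $|\lam-\lam_c|\le\eps_0$ and $\al\le\eps_0/M$. If the CPA started from $\xi^0$ survives with positive probability, then it survives strongly with positive probability.
\end{lemma}

\begin{proof}
Suppose strong survival has probability zero. A vertex $y$ that is infected at arbitrarily late times is made fresh at arbitrarily late times. Whenever $y$ is fresh, the origin is infected one time unit later with a probability bounded below in terms of $y$ alone. By the conditional Borel--Cantelli lemma, every vertex is therefore eventually healthy. On survival, at least one of the events $\mathcal E_-=\{\min x_t\to-\infty\}$ and $\mathcal E_+=\{\max x_t\to\infty\}$ then occurs. By symmetry, both have positive probability.

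We claim that there is a $c>0$ such that, from every configuration with a fresh vertex $y$,
\begin{equation}\label{return}
\liminf_{t\to\infty}\P\big(x_t\cap(-\infty,0]\ne\emptyset\big)\ge c .
\end{equation}
By Theorem~\ref{thm:mono}(a), we may assume that all infected vertices other than $y$ are spent.

Consider first the process started from $y$ alone. Let $\mathcal G_m$ be the event that every $z$ with $|z-y|\ge m$ has a dot before time $\sqrt{|z-y|}$, and that no neighbor of $z$ is infected before that time. The infection spreads no faster than a Poisson process, so $\P(\mathcal G_m)\to1$. Fix $m$ with $\P(\mathcal E_-\cap\mathcal G_m)>0$; this probability does not depend on $y$. On $\mathcal G_m$, any spent vertices added at distance at least $m$ from $y$ recover before the infection meets them, and so do not affect it. The spent vertices closer to $y$ can be removed first: with probability bounded below, they all have a dot in the first unit of time while no mark touches $y$. This proves \eqref{return}.

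On $\mathcal E_+$, the origin stays healthy after some integer time. From then on, the positive half-line evolves as if there were no infection to its left. So there is a configuration supported on the positive half-line from which the event
\[
\mathcal S=\{x_t\neq\emptyset\text{ and }x_t\subset(0,\infty)\text{ for all }t\}
\]
has positive probability. By L\'evy's zero-one law, the conditional probability of $\mathcal S$ given the process up to time $t$ tends to $1$ on $\mathcal S$. But on $\mathcal S$ fresh vertices appear at arbitrarily late times, and at these times \eqref{return} bounds the conditional probability by $1-c$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Put $\al_0=\eps_0/(2M)$. For $\al\le\al_0$, we have shown that $\lam_c\le\lam_\al^-\le\lam_c+\eps_0/2$, and that strong survival has positive probability whenever $\lam>\lam_c+\eps_0/2$.

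Now let $\lam_\al^-<\lam'\le\lam_c+\eps_0/2$. Choose $\lam\in[\lam_\al^-,\lam')$ at which the process survives with positive probability from some configuration. By Theorem~\ref{thm:mono}(a), it also does so from a long interval of fresh vertices, and hence from $\xi^0$. Apply Theorem~\ref{thm:mono}(b) to the event $\{x_t\ne\emptyset\}$ and let $t\to\infty$. This gives survival from $\xi^0$ at $\lam'$, and Lemma~\ref{lem:strong} gives strong survival. Thus $\lam_\al^+=\lam_\al^-$.

Finally, let $0\le\al<\al'\le\al_0$. Theorem~\ref{thm:mono}(b), applied with $\lam$ slightly above $\lam_{\al'}$ and then slightly above $\lam_\al$, gives $\lam_\al\le\lam_{\al'}\le\lam_\al+M(\al'-\al)$.
\end{proof}

\section{An Explicit Upper Bound for $\lam_\al^+$}\label{sec:explicit}

We finish the proof of Theorem~\ref{thm:upper} by a comparison with oriented percolation. The gain over \cite{CSW} comes from deciding transmissions by coins attached to the dots, which keeps the blocks independent.

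Let $\lam>3000+150\al$, and put $\mu=\lam+\al>3000$ and $q=\al/\mu<1/151$. Replace the arrows and crosses on each edge by a \emph{clock} that rings at rate $\mu$. Each dot carries one \emph{coin} for each of the four directed edges at its vertex, and each edge has one more coin at time $0$. Coins are independently bad with probability $q$, and good otherwise. When the clock of a live edge rings, the edge infects its head if its most recent coin is good, and is deactivated otherwise. It cannot be live again before a dot occurs at one of its endpoints. So no coin is used twice, and this construction yields the CPA.

Let $T=4.5$ and $\tau=0.007$. Put $S_n=[(n-1)T,nT)$, with dummy marks in $S_0$, and let $W_n$ be the final subinterval of $S_n$ of length $\tau$. Let $C_k=\{2k,2k+1\}$, and call the two edges inside $C_k$ \emph{internal}. Say that $C_k$ is \emph{full} if both of its vertices are infected and both internal edges are active. For $n\ge0$ and $k+n$ even, call $(k,n)$ \emph{open} if the following hold.
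\begin{enumerate}
\item Each vertex of $C_k$ has a dot in $S_n$ and a dot in $S_{n+1}$, but none in $W_n\cup W_{n+1}$.
\item For each internal edge, all coins from the last dot of its tail in $S_n$ to the end of $S_n$ are good, and its clock rings in the last third of $W_n$. The coins that the dots of $C_k$ in $S_n$ carry for the two edges entering $C_k$ are good.
\item For each dot in $S_{n+1}$ at a vertex $i\in C_k$, its coin for the internal edge $(i',i)$ is good. If $i'$ has a later dot in $S_{n+1}$, the clock of $(i',i)$ rings before the first such dot.
\item Both internal clocks ring in the first third of $W_{n+1}$. For each edge leaving $C_k$, its clock rings in the middle third of $W_{n+1}$, and its coin on the last dot of its tail in $S_{n+1}$ is good.
\end{enumerate}

\begin{lemma}\label{lem:block}
The sites $(k,n)$ are open independently, each with probability greater than $3/4$. If $(k,n)$ and $(k\pm1,n+1)$ are open and $C_k$ is full at time $nT$, then $C_{k\pm1}$ is full at time $(n+1)T$.
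\end{lemma}

\begin{proof}
Whether $(k,n)$ is open depends only on the dots of $C_k$, their coins, and the clocks of edges with tail in $C_k$, during $S_n\cup S_{n+1}$. This gives independence. The expected numbers of coins required to be good in items 2, 3 and 4 are at most $4+2T$, $2T$ and $2$. So the probability that $(k,n)$ is not open is at most
\[
4(e^{-T}+\tau)+(4T+6)q+\frac{2T}{\mu}+6e^{-\mu\tau/3}<0.073+0.159+0.003+0.006<\frac14 .
\]

Suppose $C_k$ is full at time $nT$. By item 3, whenever one of its vertices recovers during $S_{n+1}$, the other stays infected, and the internal edges stay active, until the first is reinfected. By items 1 and 4, $C_k$ is full during the last two thirds of $W_{n+1}$.

The edge from $C_k$ to $C_{k\pm1}$ is active just after the last dot of its tail in $S_{n+1}$. From then until time $(n+1)T$ all its coins are good, by item 4 for $(k,n)$ and item 2 for $(k\pm1,n+1)$. Hence its head is infected by the end of the middle third of $W_{n+1}$. In the same way, the internal edges of $C_{k\pm1}$ are active with good coins throughout $W_{n+1}$. They ring in its last third, and $C_{k\pm1}$ has no dots in $W_{n+1}$. So $C_{k\pm1}$ is full at time $(n+1)T$.
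\end{proof}

\begin{proof}[Proof of the bound $\lam_\al^+\le3000+150\al$]
Start with $C_0$ full. By Lemma~\ref{lem:block}, $C_k$ is full at time $nT$ whenever an oriented path of open sites leads from $(0,0)$ to $(k,n)$. By (F4), the origin is then infected at arbitrarily late times with positive probability.
\end{proof}

\end{document}
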